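# A short proof of the topological classification of planar self-affine tiles with collinear digits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof of the theorem of Leung–Lau and Akiyama–Loridant–Thuswaldner that decides when a planar self-affine tile with consecutive collinear digits and positive determinant is a disk, and when it has a cut point. The main observation is that a tile with a cut point also has a cut point with only one address. The question then becomes a lexicographic comparison of digit strings.

## 1. Introduction

Let $A,B$ be integers with $B\ge2$ and $|A|\le B$. Let $M\in\mathbb Z^{2\times2}$ have characteristic polynomial $x^2+Ax+B$. This polynomial is positive at $\pm1$ and its roots have product $B>1$, so $M$ is expanding. Let $v\in\mathbb Z^2$ be such that $v$ and $Mv$ are linearly independent, and let $T$ be the nonempty compact set with
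$$MT=\bigcup_{d=0}^{B-1}(T+dv).$$

**Theorem.** Put $\Delta=2|A|-B$.

1. If $\Delta\le2$, then $T$ is homeomorphic to a closed disk.
2. If $\Delta\in\{3,4\}$, then $T$ has no cut point, its interior is disconnected, and the closure of each component of its interior is homeomorphic to a closed disk.
3. If $\Delta\ge5$, then $T$ has a cut point.

### Previous proofs

Part 1 is due to Leung and Lau [LL], who count the neighbors of $T$ and apply a criterion of Bandt and Wang [BW]. Tiles of canonical number systems had been treated in [AT]. A second proof, by boundary parametrization, is in [AL].

Parts 2 and 3 are due to Akiyama, Loridant and Thuswaldner [ALT], following the cases $(A,B)=(4,5)$ in [NT] and $(6,7)$ in [LLST]. I know of no other proof. Theirs starts from the list of neighbors computed in [AT], and its long part is the absence of cut points. The boundary parametrization is used to construct $2B$ curves in $\partial T$, and a case analysis shows that they form a circular chain. Further arcs are then attached so that a criterion of Ngai and Tang [NT] applies. The arXiv version carries this out for $\Delta=3$, $|A|\ne B$. It defers $\Delta=4$, which needs a different and long construction, to a separate paper.

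### What is new

The contribution is a much shorter proof of all three parts.

- The absence of cut points is proved by one brief argument for $\Delta=3$ and $\Delta=4$ together (Proposition 5). It includes the pair $|A|=B=4$, which the arXiv version of [ALT] sets aside.
- Two inequalities (Lemma 2) replace the computation of the neighbors.
- The proof uses no boundary parametrization, no automata, and none of the results of the papers above.

Some ideas are borrowed, and are proved again here. The lexicographic cut in Proposition 4 is that of [ALT]. The use of Torhorst's theorem in Proposition 6 follows [LRT, NT]. Proposition 7 is a case of the six-neighbor criterion of [BW]. Our carry sequences are the walks in the usual neighbor graph, written in convenient coordinates.

### Results quoted

Besides the Jordan–Schoenflies theorem, we use four classical facts. A *Peano continuum* is a compact, connected, locally connected metric space.

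- **(F1)** The attractor of finitely many contractions is a Peano continuum if the intersection graph of its first-level pieces is connected (Hata [Ha]).
- **(F2)** If a nondegenerate Peano continuum in $S^2$ has no cut point, then every component of its complement is a Jordan domain (Torhorst; see [Ku, §61.II]).
- **(F3)** If a Peano continuum in $S^2$ separates two points, then it contains a simple closed curve that separates them [Ku, §61.II].
- **(F4)** If a plane continuum contains two points differing by a vector $2u$, then it contains two points differing by $u$ (Hopf [Ho, Satz I]; see [Es, §2] for a short proof).

## 2. Carries

The *digits* are $0,\dots,B-1$. The tile consists of the points
$$\pi(a)=\sum_{j\ge1}a_jM^{-j}v,$$
where $a=a_1a_2\dots$ is a sequence of digits, called an *address* of $\pi(a)$. The *piece* $T_{a_1\dots a_n}$ of level $n$ is the set of points having an address that begins with $a_1\dots a_n$. It is a translate of $M^{-n}T$. Replacing every digit $d$ by $B-1-d$ induces a point reflection of $T$ onto itself.

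Subtracting $(B-1)/2$ from every digit translates $T$ and makes the digit set symmetric about $0$. Hence replacing $M$ by $-M$ only translates $T$. **Writing $A$ for $|A|$ from now on, we may therefore assume that**
$$M^2=AM-BI.$$
If $A=0$, then $T=Ev+E\,Mv$, where $E=\{\sum_j a_j(-B)^{-j}\}$ is a translate of $[0,1]$. So $T$ is a parallelogram. We assume henceforth that $1\le A\le B$, and put
$$k=B+1-A\ge1,\qquad\text{so that}\qquad 2k=B+2-\Delta .$$

Each point of the lattice $\Lambda=\mathbb Zv+\mathbb ZMv$ can be written uniquely as
$$[x,y]=x(Mv-Av)+yv,\qquad x,y\in\mathbb Z.$$
The vectors $v=[0,1]$ and $u=[1,1]$ form a basis of $\Lambda$. Since $M(Mv-Av)=-Bv$, we have
$$[y,z]=M[x,y]+(z-Ay+Bx)\,v.\tag{1}$$

A *carry sequence* is a bounded integer sequence $c_{-1},c_0,c_1,\dots$ whose *labels*
$$e_j=c_j-Ac_{j-1}+Bc_{j-2}\qquad(j\ge1)$$
all satisfy $|e_j|\le B-1$. Tails and negatives of carry sequences are carry sequences.

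**Lemma 1.** *Let $s\in\Lambda$. Then $\pi(a)=\pi(b)+s$ if and only if there is a carry sequence with $[c_{-1},c_0]=s$ and labels $e_j=b_j-a_j$.*

*Proof.* These conditions determine an integer sequence $(c_j)$, and only its boundedness is in question. By (1),
$$\begin{aligned}[c_{n-1},c_n]&=M^ns+\sum_{j=1}^n(b_j-a_j)M^{n-j}v\\&=M^n\bigl(s+\pi(b)-\pi(a)\bigr)+\pi(a_{n+1}a_{n+2}\dots)-\pi(b_{n+1}b_{n+2}\dots).\end{aligned}$$
As $M$ is expanding, this is bounded exactly when $s+\pi(b)-\pi(a)=0$. ∎

Thus $T$ meets $T+[x,y]$ if and only if $x,y$ are consecutive terms of a carry sequence. More precisely, given a carry sequence, we have $\pi(a)\in T+[c_{-1},c_0]$ whenever all the numbers $a_j+e_j$ are digits.

**Lemma 2.** *Every carry sequence satisfies $|c_{j+1}-c_j|\le1$ and $k|c_j|\le B$. If $\Delta\le2$, then $|c_j|\le1$.*

*Proof.* Let $m=\max|c_j|$ and $\delta=\max|c_{j+1}-c_j|$. After a change of sign, $m$ is a term of the sequence. Three consecutive terms $x,y,z$ and their label $e=z-Ay+Bx$ satisfy
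$$B(y-x)=(B-A)y+z-e,\qquad kx=e+(y-z)-(A-1)(x-y).$$
Taking $|y-x|=\delta$ in the first identity and $x=m$ in the second gives
$$B\delta\le km+B-1,\qquad km\le B-1+\delta .$$

If $A=1$, then $k=B$. The first inequality gives $\delta\le m$, and the second then gives $m\le1$. All claims follow.

Let $A\ge2$. Equality in the second inequality would force every term $m$ to be followed by $m$ and then $m-\delta$, which is possible only if $\delta=0$. So if $\delta\ge1$, then $km\le B-2+\delta$. The first inequality now yields $(B-1)\delta\le2B-3$, so $\delta=1$. Thus in all cases $\delta\le1$ and $km\le B-1$. Finally, if $\Delta\le2$, then $2k\ge B$, so $m\le1$. ∎

The next facts are well known. We include proofs for completeness.

**Lemma 3.**

(a) *$T$ meets $T+u$ and $T+u-v$, and it meets $T+v$ in at least two points. Hence consecutive pieces $T_d,T_{d+1}$ share at least two points, and $T$ is a Peano continuum.*

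(b) *Every point of $T$ has finitely many addresses.*

(c) *$T$ is the closure of its interior, and $\mathbb R^2\setminus\operatorname{int}T$ equals $K:=\bigcup_{s\in\Lambda\setminus\{0\}}(T+s)$.*

*Proof.* (a) The sequence with period $0,1,1,0,-1,-1$ has labels $1-A$, $B-A$, $B-1$ and their negatives. So it is a carry sequence, and the three intersections are nonempty. Since $|e_1|+|e_2|=B-1$, we have $|e_j|\le B-2$ for $j=1$ or $j=2$. There are then at least two choices for the digit $a_j$, and changing only this digit gives two different points of $T\cap(T+v)$. Now apply (F1).

(b) The vectors $0,v,\dots,(B-1)v$ are a complete residue system of $\Lambda$ modulo $M\Lambda=\mathbb ZBv+\mathbb ZMv$. So each point of $M^{-n}\Lambda$ has a unique expression
$$s+\sum_{j=1}^na_jM^{-j}v\qquad(s\in\Lambda,\ a_j\text{ digits}).\tag{2}$$
In particular, the pieces of level $n$ are translates of $M^{-n}T$ by distinct vectors of $M^{-n}\Lambda$. At most $\#\bigl(\Lambda\cap(T-T)\bigr)$ of them contain a given point, and this bound does not depend on $n$.

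(c) By (2), the closed set $T+\Lambda$ contains the dense set $\bigcup_nM^{-n}\Lambda$, so $T+\Lambda=\mathbb R^2$. By Baire's theorem $T$ has interior points. So does every piece, whence $T=\overline{\operatorname{int}T}$. The areas of the $B^n$ pieces of level $n$ add up to the area of $T$, so any two of them intersect in a null set.

Suppose that $T$ meets $T+s$, where $s=[y,z]\ne0$. We claim that some finite integer sequence $0,0,\dots,y,z$ has all its labels in $[1-B,B-1]$. By Lemma 2, after a change of sign, either $(y,z)=(1,0)$ or $1\le z\le y+1$. In the first case take $0,0,1,1,0$. In the second take $0$, then $0,1,\dots,y$, then $z$. Its first label is $1$. Every later triple is of the form $(i-1,i,t)$ with $1\le i\le y$ and $1\le t\le i+1$. Its label $t+(k-1)i-B$ lies in $[1-B,1]$, because $ki\le B$ by Lemma 2. This proves the claim.

Write these labels as differences of digits $b_j-a_j$, for $1\le j\le n$. By (1), $T_{b_1\dots b_n}=T_{a_1\dots a_n}+M^{-n}s$. Hence $T\cap(T+s)$ is a null set. Since $T+s$ is the closure of its interior, it misses $\operatorname{int}T$. So $K$ misses $\operatorname{int}T$. Conversely, $\mathbb R^2\setminus K$ is an open subset of $T$. ∎

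## 3. Cut points

In this section $\Delta\ge3$, so $A\ge3$. Put $r=A-2$. Then $k$ and $r$ are digits, and
$$k+r=B-1,\qquad r-k=\Delta-3,\qquad 1\le k\le r\le B-2 .$$
We show that $T$ has a cut point exactly when some digit lies strictly between $k$ and $r$. Addresses are ordered lexicographically.

**Proposition 4.** *Let $\Delta\ge5$, and let $w$ be any address with $k<w_j<r$ for all $j$. Then $\pi(w)$ is a cut point of $T$.*

*Proof.* We claim that $a\le w\le b$ and $\pi(a)=\pi(b)$ imply $a=b$. Suppose not. After deleting the common prefix of $a$ and $b$, which is also a prefix of $w$, we may assume that $a_1<b_1$. By Lemmas 1 and 2, the associated carry sequence $0,0,c_1,c_2,\dots$ has $c_1=b_1-a_1=1$ and $c_2\le2$. Hence $a_2-b_2=A-c_2\ge r$, and so
$$a_2\ge r>w_2,\qquad b_2\le k<w_2 .$$
But $w_1$ equals $a_1$ or $b_1$, so $a>w$ or $b<w$. This contradiction proves the claim.

The compact sets $\{\pi(a):a\le w\}$ and $\{\pi(b):b\ge w\}$ cover $T$. By the claim they meet only in $\pi(w)$. Also by the claim, each contains another point, since $w$ is neither the least nor the greatest address. So $T\setminus\{\pi(w)\}$ is disconnected. ∎

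For $\Delta\ge6$ this even gives a Cantor set of cut points.

**Proposition 5.** *If $\Delta\in\{3,4\}$, then $T$ has no cut point.*

*Proof.* **Step 1. There is an address $\tau<kkk\dots$ such that $\pi(d\tau)\in T+v$ for every digit $d\ge r$.**

The sequence $0,1,2,2,2,\dots$ has labels $-r,\,2-\Delta,\,2k,\,2k,\dots$. It is a carry sequence, because $\Delta\le B$ and $2k\le B-1$. By Lemma 1 we may take $\tau=(\Delta-2)000\dots$, provided that $\Delta-2\le k$. This fails only if $\Delta=4$ and $k=1$, that is, if $A=B=4$. In that case $0,1,2,3,3,3,\dots$ has labels $-2,-1,-1,3,3,\dots$, and we take $\tau=11000\dots$.

**Step 2. If $T$ has a cut point, then it has a cut point with only one address.**

A cut point $z$ of $T$ is a cut point of some piece $T_d$. Otherwise all the sets $T_d\setminus\{z\}$ are connected, consecutive ones meet by Lemma 3(a), and so $T\setminus\{z\}$ is connected. Repeating this argument, we find an address $w$ of $z$ such that $z$ is a cut point of $T_{w_1\dots w_n}$ for every $n$. By Lemma 3(b), for large $n$ no other address of $z$ begins with $w_1\dots w_n$. Then $\pi(w_{n+1}w_{n+2}\dots)$ is a cut point of $T$ with only one address.

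**Step 3. A point with only one address is not a cut point.**

Suppose that $z$ is a cut point whose only address is $w$. For $n\ge1$ put
$$L_n=\bigcup_{d<w_n}T_{w_1\dots w_{n-1}d},\qquad R_n=\bigcup_{d>w_n}T_{w_1\dots w_{n-1}d}.$$
Each of these sets is connected or empty, and their union over all $n$ is exactly $T\setminus\{z\}$. Step 1 and its image under the reflection give the following.

- **(R)** If $R_n\ne\emptyset$, then $R_n$ contains the point $\pi(w_1\dots w_nd\tau)$ of $T_{w_1\dots w_nd}$ for every $d\ge r$.
- **(L)** If $L_n\ne\emptyset$, then $L_n$ meets $T_{w_1\dots w_nd}$ for every $d\le k$.

Each of these ranges contains at least two digits $d$, and hence one different from $w_{n+1}$. So $L_n\cup R_n$ meets $L_{n+1}\cup R_{n+1}$ for every $n$. Call $n$ *split* if $L_n$ and $R_n$ are nonempty and lie in different components of $T\setminus\{z\}$. Since $T\setminus\{z\}$ is disconnected, some $n$ is split. Fix such an $n$.

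If $w_{n+1}>r$, then $L_{n+1}$ contains both $T_{w_1\dots w_n0}$ and $T_{w_1\dots w_nr}$. By (L) and (R) it joins $L_n$ to $R_n$, which is impossible. So $w_{n+1}\le r$, and symmetrically $w_{n+1}\ge k$. In particular $0<w_{n+1}<B-1$. Taking $d=0$ in (L) and $d=B-1$ in (R), we see that $L_{n+1}$ meets $L_n$ and $R_{n+1}$ meets $R_n$. Thus $n+1$ is split too. By induction, for every $j>n$ we have $k\le w_j\le r$, and $L_j$ lies in the same component as $L_n$.

Since $r-k\le1$, the digit $w_{n+1}$ is $k$ or $r$. The reflection exchanges these digits, so we may assume that $w_{n+1}=r$. Now
$$\tau<kkk\dots\le w_{n+2}w_{n+3}\dots,$$
so the point $\pi(w_1\dots w_nr\tau)$ lies in $L_j$ for some $j\ge n+2$. By (R) it also lies in $R_n$. Hence $n$ is not split, a contradiction. ∎

## 4. The interior

**Proposition 6.** *If $T$ has no cut point, then every component of $\operatorname{int}T$ is a Jordan domain. In particular, its closure is homeomorphic to a closed disk.*

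*Proof.* The set $K$ of Lemma 3(c) is the union of the tiles $T+iv+ju$ with $(i,j)\ne(0,0)$. Group them into one row for each $j\ne0$ and two half-rows for $j=0$. No tile has a cut point, and consecutive tiles in a row share at least two points. So each row or half-row is connected, and remains so when any one point is removed. It also meets the rows $j\pm1$ in unbounded sets, because $T$ meets $T+u$. Hence $K$ is connected, and remains so when any one point is removed.

It follows that $K\cup\{\infty\}\subset S^2$ is a continuum without cut points. It is locally connected, being the union of finitely many tiles and a closed round disk about $\infty$. Its complement is $\operatorname{int}T$, so (F2) applies. ∎

**Proposition 7.** *If $\Delta\le2$, then $\operatorname{int}T$ is connected.*

*Proof.* By Lemmas 2 and 3(a), the nonzero $s\in\Lambda$ for which $T$ meets $T+s$ are exactly
$$v,\quad u,\quad u-v,\quad -v,\quad -u,\quad v-u .$$
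Joining the points of $\Lambda$ that differ by one of these vectors gives a triangular grid $\Gamma$. Its edges meet only at common vertices.

Suppose that $p$ and $q$ lie in different components of $\operatorname{int}T$. Consecutive tiles among the six listed meet, so their union is a Peano continuum. By Lemma 3(c) this union contains $\partial T$ and misses $\operatorname{int}T$, so it separates $p$ from $q$. By (F3), some simple closed curve $J\subset K$ has different winding numbers about $p$ and $q$.

Choose $n$ so large that $\varepsilon=\operatorname{diam}M^{-n}T$ satisfies $3\varepsilon<\operatorname{dist}(\{p,q\},J)$. To each vertex $g$ of the grid $M^{-n}\Gamma$ attach the *cell* $g+M^{-n}T$, which contains $g$. Cells that meet have equal or adjacent vertices. Color $g$ black if $s=0$ in its expression (2), and white otherwise. The black cells have union $T$, and the white cells have union $K$. Since $T$ is connected, there are black vertices $p',q'$ within $\varepsilon$ of $p,q$ respectively, and they are joined by a grid path with only black vertices.

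The distances between disjoint cells are bounded below by some $\eta\in(0,\varepsilon)$. Divide $J$ into arcs of diameter less than $\eta$, and replace each division point by the vertex of a white cell containing it. Consecutive chosen cells meet. So we obtain a closed grid path $P$ with only white vertices, which can be parametrized to stay within $2\varepsilon$ of $J$. The straight-line homotopy from $J$ to $P$ avoids the closed $\varepsilon$-disks about $p$ and $q$. Hence $P$ has different winding numbers about $p'$ and $q'$. But the black path from $p'$ to $q'$ is disjoint from $P$, a contradiction. ∎

## 5. Proof of the Theorem

**Part 1.** Let $\Delta\le2$. By Proposition 7, $\operatorname{int}T$ is a connected open subset of the plane. So for each point $z$, the set $\operatorname{int}T\setminus\{z\}$ is connected, and it is dense in $T\setminus\{z\}$. Thus $T$ has no cut point. By Proposition 6, $T=\overline{\operatorname{int}T}$ is homeomorphic to a closed disk.

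**Part 2.** Let $\Delta\in\{3,4\}$. By Propositions 5 and 6, $T$ has no cut point and the closure of each component of $\operatorname{int}T$ is homeomorphic to a closed disk.

Suppose that $\operatorname{int}T$ is connected. Then it is a Jordan domain with closure $T$. Since $2k\le B-1$, the constant sequence $2,2,2,\dots$ is a carry sequence, so $T$ contains two points differing by $[2,2]=2u$. Join them by an arc $\gamma$ whose other points all lie in $\operatorname{int}T$. By (F4), $\gamma$ contains two points $p$ and $p+u$. Then $p\in T-u$ and $p+u\in T+u$, so by Lemma 3(c) neither point lies in $\operatorname{int}T$. They must therefore be the two endpoints of $\gamma$. But the endpoints differ by $2u$, a contradiction.

**Part 3.** If $\Delta\ge5$, then $r-k\ge2$, and Proposition 4 applies to the constant address with digit $k+1$. ∎
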